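# Efficient regression with a convex bathtub-shaped hazard function

Claude

*Autonomous unpublished manuscript*

We study right-censored regression models in which covariates rescale time, multiply the hazard, or do both, and in which the baseline hazard is convex. These include the accelerated failure time model, whose known efficient estimators depend on a bandwidth or a sieve. Under conditions on the tails of the hazard, we show that the joint maximum likelihood estimator (MLE), computed after adding one censored pseudo-observation, estimates the regression parameter at rate $n^{1/2}$, and we find its limit law. When the hazard is strictly convex, the MLE is efficient and likelihood ratio statistics are asymptotically chi-squared. When the hazard has linear stretches, we give a necessary and sufficient condition for efficiency, and show that two scoring steps yield an efficient estimator whether or not it holds. No smoothing parameter is used, and the censoring distribution is arbitrary.

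## 1. Introduction

Lifetimes are usually recorded together with covariates, and one wants to know how these alter the risk of failure. A covariate may multiply the hazard, or it may make the clock run faster. Both effects are present in the model

$$P(T>t\mid U,Z)=\exp\{-e^{\theta_0\cdot U}H_0(te^{\theta_0\cdot Z})\},\qquad H_0(t)=\int_0^t h_0(s)\,ds, \tag{1.1}$$

with covariates $U,Z\in\mathbb R^p$. The case $Z=0$ is Cox's model, $U=0$ is the accelerated failure time (AFT) model, and $U=-Z$ is the accelerated hazards model. Taking $U=(V,0)$ and $Z=(0,V)$ gives the general model of [2], which contains all three as linear hypotheses. We observe $n$ independent copies of $(X,\Delta,U,Z)$. Here $X=\min(T,T^c)$, $\Delta=1\{T\le T^c\}$, and the censoring time $T^c\in(0,\infty]$ is conditionally independent of $T$ given $(U,Z)$.

In Cox's model the partial likelihood is efficient and needs no tuning. Once time is rescaled, the efficient score involves $h_0'/h_0$ [12], and unrestricted nonparametric maximum likelihood breaks down [19]. Rank estimators with fixed weights converge at rate $n^{1/2}$ [13, 18], but are in general inefficient. Efficiency has been reached by kernel smoothing [8, 19] and by spline sieves [3, 20], at the price of a smoothing parameter and additional assumptions. For example, [3] requires smoothness of order three for the log-hazard, a smooth censoring density and a truncation point for the residuals.

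Shape constraints are the classical way to avoid smoothing parameters. Monotone baselines are treated in [10] for Cox's model and in [9] for the AFT model, but a monotone MLE is a step function and does not itself estimate $h_0'$. In the one-sample problem, Jankowski and Wellner [6] showed that the MLE of a *convex* hazard estimates both the hazard and its derivative. This suggests that the convex bathtub shape might be enough to make maximum likelihood efficient in (1.1), which is the question answered here. The closest result we know is that of Kuchibhotla, Patra and Sen [7], who prove efficiency of least squares in a convex single index model under a bound on the slope chosen by the user.

To define the estimator, let $R_i(\theta)=X_ie^{\theta\cdot Z_i}$ be the residual times, let $r_\theta=\max_iR_i(\theta)$, and put

$$\ell_n(\theta,h)=\sum_{i=1}^n\Big[\Delta_i\{\theta\cdot(U_i+Z_i)+\log h(R_i(\theta))\}-e^{\theta\cdot U_i}H(R_i(\theta))\Big]-H(2r_\theta). \tag{1.2}$$

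Without its last term this is the log-likelihood, which is unbounded when the largest residual time is uncensored. The remedy in [6] is to delete the term $\log h$ at that time. It does not suffice here, because the profile then tends to infinity near any $\theta$ at which the two largest residual times are uncensored and tied. The last term in (1.2) is the contribution of one imaginary subject, censored at twice the largest residual time. It plays a role similar to that of the boundary penalty of [17].

Let $\hat h_\theta$ maximize $\ell_n(\theta,\cdot)$ over all non-negative convex functions, and let $L_n(\theta)=\ell_n(\theta,\hat h_\theta)$. The *MLE* $\hat\theta_n$ is any maximizer of $L_n$ over a compact set $\Theta$ with $\theta_0$ in its interior.

Write $R=Xe^{\theta_0\cdot Z}$, let $\tau\le\infty$ be the right endpoint of its support, and set $w_0(t)=1+th_0'(t)/h_0(t)$, using the right derivative. We make the following assumptions.

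**(A1)** $U$ and $Z$ are bounded, and $(b\cdot U,b\cdot Z)$ is not almost surely constant for any $b\ne0$.

**(A2)** On $(0,\tau)$, $h_0$ is convex and bounded away from zero. If $\tau=\infty$, it is strictly increasing somewhere. The function $w_0$ has a finite positive limit at zero, and $|w_0|\le C(1+H_0)^q$ for some $C,q$.

**(A3)** Either $U=0$, or $Z=0$, or $w_0$ is not constant on any interval $(0,\varepsilon)$.

**(A4)** There are $K=[t_1,t_2]\subset(0,\tau)$ and $c,q>0$ such that
$$h_0(s)+h_0(t)-2h_0\big(\tfrac{s+t}2\big)\ge c\,(t-s)^q(1+t)^{-q}$$
whenever $0<t-s\le1$ and $[s,t]$ lies in $(0,t_1]$ or in $[t_2,\tau)$.

Condition (A3) excludes a Weibull start when both kinds of effect are present. Condition (A4) holds if $h_0''\ge c(1+t)^{-q}$ near both ends, and it imposes nothing on $K$. Kinks, a flat bottom and $h_0(0+)=\infty$ are all allowed. Examples are the Gompertz–Makeham hazard and the additive Weibull hazards $a_1t^{\alpha-1}+a_2t^{\gamma-1}$ with $0<\alpha<1$ and $\gamma\ge2$.

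Let $Y^0(t)=e^{\theta_0\cdot U}1\{R\ge t\}$ and $y=EY^0$. Let $M$ be the martingale measure $\Delta\delta_R-Y^0h_0\,dt$, and let $\xi=U+Zw_0$. Put $m_U=E[UY^0]/y$, $m_Z=E[ZY^0]/y$ and $m=m_U+m_Zw_0$, and define

$$S_n=\sum_{i=1}^n\int(\xi_i-m)\,dM_i,\qquad I_0=E\int(\xi-m)^{\otimes2}Y^0h_0\,dt .$$

The matrix $I_0$ is the semiparametric information (Section 4). We call an estimator $\theta_n$ *efficient* if

$$\sqrt n(\theta_n-\theta_0)=n^{-1/2}I_0^{-1}S_n+o_p(1), \tag{1.3}$$

in which case its limit law is $N(0,I_0^{-1})$.

The general limit of the MLE involves the following object. Let $\mathcal F$ be the family of maximal open subintervals of $(0,\tau)$ on which $h_0$ is affine. By (A4), they lie in $K$. Put $d\nu=(y/h_0)\,dt$ and $k=mh_0$.

**Definition 1.1.** *Let $\mathcal C$ be the class of functions on $K$ that are Hölder continuous of every order below $1/2$. A gap function for $x\in\mathcal C$ is a function $D\ge0$ on $K$ with $D'\in\mathcal C$ such that:*

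1. *$D=D'=0$ outside the intervals of $\mathcal F$;*
2. *on each $F\in\mathcal F$, $d(x+D')=g\,d\nu$ for a convex function $g$;*
3. *$\int_FD\,dg'=0$ for each $F\in\mathcal F$.*

Thus $\int x+D$ is a weighted version of the invelope of [5], in the form used on bounded intervals in [1]. Let $\mathbb B$ be a centered Gaussian process with independent increments, $\mathbb B(t_1)=0$ and variance measure $\nu$. Let $S\sim N(0,I_0)$ be independent of $\mathbb B$.

**Theorem 1.2.** *Assume (A1)–(A4).*

*(i) Almost surely, for every $u\in\mathbb R^p$, the function $\mathbb B(t)-\int_{t_1}^tu\cdot k\,d\nu$ has a unique gap function $D_u$. With $\Psi(u)=\int_KD_u'\,dk$, the map $\mathbb S(u)=S-I_0u+\Psi(u)$ has a unique zero $\hat u$, and*

$$\sqrt n(\hat\theta_n-\theta_0)\to_d\hat u,\qquad L_n(\hat\theta_n)-L_n(\theta_0)\to_d\int_0^1\hat u\cdot\mathbb S(s\hat u)\,ds .$$

*(ii) The MLE is efficient if and only if*

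$$k\text{ is affine on every interval on which }h_0\text{ is affine.} \tag{1.4}$$

*In particular, it is efficient if $h_0$ is strictly convex.*

*(iii) If (1.4) holds and $\theta_0$ lies in an affine subspace $A$ of codimension $d$, then*

$$2\Big\{\max_\Theta L_n-\max_{\Theta\cap A}L_n\Big\}\to_d\chi^2_d .$$

Part (iii) gives confidence regions that need no variance estimate. It also gives tests of Cox's model and of the AFT model within the general one.

Condition (1.4) holds in the uncensored AFT model, where $m_Z$ is constant. It fails in the uncensored Cox model if $\theta_0\ne0$ and the bathtub has a flat bottom. Indeed, $\theta_0\cdot m_U$ is then a bounded, strictly decreasing analytic function of $H_0$, so it is affine on no interval. In that case the MLE is not asymptotically equivalent to Cox's estimator.

Efficiency can be recovered without (1.4) or (A4). Let $\hat w=1+t\hat h_\theta'/\hat h_\theta$ and $\hat\xi_i=U_i+Z_i\hat w$. Let $\bar\xi(t)$ be the average of the $\hat\xi_i(t)$ with weights $e^{\theta\cdot U_i}1\{R_i(\theta)\ge t\}$. Define

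$$Q_n(\theta)=\sum_i\Delta_i(\hat\xi_i-\bar\xi)(R_i(\theta)),\qquad \Sigma_n(\theta)=\sum_i\Delta_i(\hat\xi_i-\bar\xi)^{\otimes2}(R_i(\theta)).$$

**Theorem 1.3.** *Assume (A1)–(A3). Let $\tilde\theta_n$ be obtained from $\hat\theta_n$ by two steps of the iteration $\theta\mapsto\theta+\Sigma_n(\theta)^{-1}Q_n(\theta)$. Then $\tilde\theta_n$ is efficient, and $\Sigma_n(\tilde\theta_n)/n\to_pI_0$.*

Any starting value within $O_p(n^{-1/2})$ of $\theta_0$ serves equally well. We do not know whether (A4) can be removed from Theorem 1.2, and we do not treat non-convex baselines.

The key to both theorems is that $\hat h_\theta$ solves a convex estimation problem on each of its linear pieces separately. The error on one piece is therefore of parametric size, up to logarithms (Lemma 5.2). This bounds the slope near the end of follow-up, and it provides the no-bias property on which profile likelihood theory rests [11].

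Section 2 treats existence and characterization, Section 3 consistency, and Section 4 the information bound. Section 5 establishes rates and proves Theorem 1.3. Section 6 proves Theorem 1.2. Probabilities are outer probabilities where necessary.

## 2. Existence and characterization

Fix $\theta$, and write $r=r_\theta$ and $\hat h=\hat h_\theta$. Let

$$N_i=\Delta_i\delta_{R_i(\theta)},\qquad Y_i(t)=e^{\theta\cdot U_i}1\{R_i(\theta)\ge t\},\qquad N=\sum_iN_i,\qquad Y^+=1+\sum_iY_i .$$

Up to a term free of $h$, we have $\ell_n=\int\log h\,dN-\int_0^{2r}hY^+dt$. The atoms of $N$ are called *events*, and we assume that there is at least one. The next two results adapt Section 2 of [6].

**Proposition 2.1.** *A maximizer $\hat h$ exists, and $L_n$ is continuous on $\Theta$. On $(0,2r]$, every maximizer is the maximum of zero and its tangent lines at the events. No event is a knot of $\hat h$.*

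**Proof.** Replacing $h$ by the maximum of zero and its tangents at the events leaves the first integral unchanged. It strictly decreases the second, unless the two functions agree on $(0,2r]$. By convexity,

$$h(t)\le\frac{H(2r)}{2\min(t,2r-t)}. \tag{2.1}$$

Hence $\ell_n(\theta,h)\ge\ell_n(\theta,1)$ bounds $H(2r)$, and with it the coefficients of these tangents, uniformly on $\Theta$. We are thus maximizing the jointly continuous function $e^{\ell_n}$ over a fixed compact set of coefficients. This gives existence and continuity.

If an event $a$ were a knot, replacing $\hat h$ by its chord on $[a-\varepsilon,a+\varepsilon]$ would gain order $\varepsilon$ and cost order $\varepsilon^2$. □

We use the same formula for $\hat h$ beyond $2r$. The maximal subintervals of $(0,2r]$ on which $\hat h$ is affine are called *pieces*. Put $d\rho=dN/\hat h-Y^+dt$.

**Lemma 2.2.** *If $\hat h$ does not vanish identically on the piece $J$, then*

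$$\int_J\phi\,d\rho\le0\quad\text{for every Lipschitz convex }\phi\text{ on }J, \tag{2.2}$$

*with equality for affine $\phi$. If $\hat h=0$ on $J$, then (2.2) holds for $\phi\ge0$.*

**Proof.** Write $\hat h$ as the maximum of zero and the lines $l_{J'}$ of its pieces. Extend $\phi$ to a Lipschitz convex function, and replace $l_J$ by $l_J+\varepsilon\phi$. The resulting maximum is non-negative, convex and within $C\varepsilon$ of $\hat h$. Away from the knots, its derivative at $\varepsilon=0$ is $\phi1_J$. Since no event is a knot, dominated convergence gives (2.2). The last claim holds because such a piece contains no event. □

Taking $\phi=\hat h$ on each piece gives $\int_0^{2r}\hat hY^+dt\le n$.

## 3. Consistency

From now on (A1)–(A3) are in force, and $b=\theta-\theta_0$. The positive constants $c,C$ depend only on $\Theta$ and the law of the data. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le(\log n)^CB$ for large $n$ on events $\Omega_n$ with $P(\Omega_n)\to1$, uniformly in all variables. The norm $\|f\|_V$ is the sum of $\sup|f|$ and the total variation of $f$.

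Since $(th_0)'=w_0h_0$, condition (A2) gives $th_0\le C(1+H_0)^{q+1}$. Near zero it gives $th_0\asymp H_0$ and $h_0\le Ct^{\alpha-1}$ for some $\alpha\in(0,1)$. Put

$$s_n=n^{-3/\alpha},\qquad\tau_n=\sup\{t:P(R\ge t)\ge n^{-2}\}.$$

Then $H_0(s_n)\le Cn^{-3}$ and $\tau_n+H_0(\tau_n)\le C\log n$. We may assume that on $\Omega_n$ all $R_i\le\tau_n$, all uncensored $R_i$ exceed $s_n$, and $r_\theta\ge c$.

Let $h_*$ equal $h_0$ on $[s_n,\tau_n]$. Continue it to the left by its tangent, and to the right with slope $\max\{h_0'(\tau_n-),0\}$. It is convex, and $h_*\le h_0$ on $(0,\tau_n]$. With $w_*=1+th_*'/h_*$, we have on $(0,C\tau_n]$

$$c\le h_*(t)\lesssim t^{\alpha-1},\qquad\|\log h_*\|_V\lesssim1,\qquad\|w_*\|_V\lesssim1, \tag{3.1}$$

and $h_*'\lesssim1$ away from zero. For the variation of $w_*$, use the monotonicity of $h_*'$ on each of the $O(\log n)$ dyadic blocks above $s_n$.

**Theorem 3.1.** *There is $\delta_n=n^{-1/3}(\log n)^C$ such that, on $\Omega_n$, every $\theta\in\Theta$ with $L_n(\theta)\ge L_n(\theta_0)$ satisfies $|b|\le\delta_n$.*

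**Proof.** Let $h=\hat h_\theta$. On the true residual scale, subject $i$ has true hazard $\lambda_i=e^{\theta_0\cdot U_i}h_0$ and fitted hazard $g_i(t)=e^{\theta\cdot U_i+b\cdot Z_i}h(te^{b\cdot Z_i})$.

*A finite net.* By (2.1) and $H(2r)\le n$, the lines that make up $h$ have coefficients at most $n^C$. Put $\varepsilon=n^{-1/3}$ and $h_1=h+1/n$. Cut $[0,C\tau_n]$ into $O(n^{1/3}\log n)$ intervals, inside each of which $h_1$ is monotone and both $h_1$ and $|h'|+n^{-3}$ vary by a factor of at most $1+\varepsilon$. On such an interval, of length $l$, the chord exceeds $h_1$ by at most

$$\varepsilon l(\inf|h'|+n^{-3})\le\varepsilon^2h_1+n^{-2}.$$

The interpolant is a maximum of $O(n^{1/3}\log n)$ lines. Round their coefficients, and $\theta$, to a fine enough grid of mesh $n^{-C}$. We obtain a member $\tilde g$ of a deterministic family $\mathcal G$, with $\log\#\mathcal G\lesssim n^{1/3}$, such that

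$$g_i\le\tilde g_i\le(1+n^{-2/3})g_i+C/n\quad\text{on }(0,\tau_n].$$

In particular, $\sum_i\int_0^{R_i}(\tilde g_i-g_i)\lesssim n^{1/3}$.

*A likelihood ratio bound.* We argue in the manner of [16]. Put

$$\Lambda(g)=\sum_i\Big\{\Delta_i\log\frac{g_i}{\lambda_i}(R_i)-\int_0^{R_i}(g_i-\lambda_i)\Big\},\qquad d_i^2(g)=\int_0^{R_i}(\sqrt{g_i}-\sqrt{\lambda_i})^2 .$$

Since $L_n(\theta)\ge\ell_n(\theta_0,h_*)$, we have $\Lambda(g)\ge-\tilde O(1)$, and hence $\Lambda(\tilde g)\ge-\tilde O(n^{1/3})$.

For fixed $\tilde g$, the variable $\exp\{\frac12\Lambda(\tilde g)+\frac12\sum_id_i^2(\tilde g)\}$ is the likelihood ratio of the hazards $(\tilde g_i\lambda_i)^{1/2}$, so its mean is at most one. Markov's inequality and a union bound over $\mathcal G$ give $\sum_id_i^2(\tilde g)\lesssim n^{1/3}$. As $(\sqrt{\tilde g_i}-\sqrt{g_i})^2\le\tilde g_i-g_i$, the same bound holds for $d_i=d_i(g)$.

*Identification.* By (A1), for small $t_\circ$,

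$$\operatorname{Var}(b\cdot U\mid R\ge t_\circ)+\operatorname{Var}(b\cdot Z\mid R\ge t_\circ)\ge c|b|^2. \tag{3.2}$$

If $t\le t_\circ\le R_i$, the triangle inequality in $L_2(0,t)$ gives

$$\big|H(te^{b\cdot Z_i})^{1/2}-\{e^{-b\cdot U_i}H_0(t)\}^{1/2}\big|\le Cd_i .$$

Take two such subjects, ordered so that $s=b\cdot(Z_j-Z_i)\ge0$, and put $a=b\cdot(U_j-U_i)$. Apply the display to $i$ at time $t$ and to $j$ at time $te^{-s}$. For any fixed finite set $\mathcal T\subset(0,t_\circ]$, this yields

$$\max_{t\in\mathcal T}|\log H_0(te^{-s})-\log H_0(t)-a|\le C(d_i+d_j). \tag{3.3}$$

We claim that $\mathcal T$ can be chosen so that the left side is at least $c(|a|+s)$. This is clear if $U=0$ or $Z=0$. Otherwise it suffices that $\log H_0(te^{-s})-\log H_0(t)$ oscillate by at least $cs$ over $\mathcal T$.

For small $s$, two points with different values of $th_0/H_0$ will do, and these exist by (A3). For fixed $s>0$ the function is not constant in $t$. If it were, then $w_0(te^{-s})=w_0(t)$, and $w_0$ would be constant because it has a limit at zero. Compactness in $s$ now proves the claim.

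Square (3.3), sum over pairs, and use the empirical version of (3.2). This gives $n|b|^2\le C\sum_id_i^2\lesssim n^{1/3}$. □

## 4. The information bound

The score for $\theta$ is $\int\xi\,dM$, and the score of the path $h_0+\varepsilon\phi$ is $\int(\phi/h_0)\,dM$. By the martingale isometry, the projection of the first onto the closed span of the second is $\int m\,dM$. Hence $I_0$ is the usual information bound; compare [12, 20]. Convexity does not change this span, since non-negative convex $\phi$ give admissible paths and their differences are dense.

**Lemma 4.1.** *The matrix $I_0$ is finite and positive definite.*

**Proof.** The variable $H_0(R)$ has an exponential tail, so $\Delta w_0(R)$ has all moments. This gives finiteness. If $b\cdot I_0b=0$, then for almost every $t<t_\circ$ the variable $b\cdot U+w_0(t)\,b\cdot Z$ is constant on $\{R\ge t_\circ\}$. By (A3) and $w_0(0+)>0$, both $b\cdot U$ and $b\cdot Z$ are constant there. So $b=0$ by (3.2). □

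## 5. Rates of convergence

Throughout this section $|b|\le\delta_n$, and we put $\sigma=\sqrt n+n|b|$.

### 5.1. Martingale estimates

A *mark* $\kappa$ is a product of at most two coordinates of $(U,Z)$, including the empty product. On $(0,2r]$ define

$$d\mu=Y^+h_*\,dt,\qquad W=N-\mu,\qquad W^\kappa=\sum_i\kappa_i(N_i-Y_ih_*\,dt),\qquad\|f\|_1=\int|f|\,d\mu .$$

The total mass of $\mu$ is $\lesssim n$. The measures $W$ and $W^1$ differ by $\tilde O(1)$ in total variation, so the next lemma applies to $W$ as well.

**Lemma 5.1.** *(a) We have $W^\kappa=W_1+W_2$, where $W_1(I)\lesssim1+\mu(I)^{1/2}$ for all intervals $I$, and $dW_2/d\mu\lesssim|b|$.*

*(b) If $\|f\|_V\lesssim1$, then $\int f\,dW^\kappa\lesssim1+\|f\|_1^{1/2}+|b|\,\|f\|_1$.*

*(c) For each fixed bounded function $\kappa$ of $(U,Z)$,*
$$\int_0^{C\tau_n}\Big|\sum_i\kappa_iY_i-nE[\kappa Y^0]\Big|h_*\,dt\lesssim\sigma .$$

*(d) If $f$ is supported in $(0,\tau_n]$ and $\|f\|_V\lesssim1$, then*

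$$\int f\,dW^\kappa=\sum_i\kappa_i\int f\,dM_i-n\int fE[\kappa Y^0\,b\cdot\xi]h_0\,dt+\tilde O(n^{1/3}+n^{2/3}|b|).$$

**Proof.** Consider sets $A_i=(se^{-b_1\cdot Z_i},te^{-b_2\cdot Z_i}]$ with $|b_1|,|b_2|\le1$ and $0\le s,t\le C\tau_n$. Let $\Gamma=\sum_i\int_{A_i}Y_i^0h_0$. We first show that, uniformly in these parameters,

$$\sum_i\kappa_iM_i(A_i)\lesssim1+\Gamma^{1/2}. \tag{5.1}$$

By linearity we may take $0\le\kappa\le1$. For $|u|\le1$, the exponential supermartingale inequality gives

$$E\exp\Big\{u\sum_i\kappa_iM_i(A_i)-u^2\Gamma\Big\}\le1 .$$

A union bound over $u=\pm2^{-j}$, $0\le j\le\log_2n$, proves (5.1) on any parameter grid of mesh $n^{-C}$. General sets $A_i$ lie between grid sets $A_i^-\subset A_i^+$. By (3.1), their values of $\Gamma$ differ by at most one when the grid is fine enough. Since $\kappa\ge0$, (5.1) extends to all parameters.

(a) The compensator of $N_i$ is $Y_ih_i\,dt$, up to total mass $O(n^{-3})$, where

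$$\log\frac{h_i(t)}{h_*(t)}=-b\cdot U_i-\int_0^{b\cdot Z_i}w_*(te^{-x})\,dx . \tag{5.2}$$

Take $dW_2=\sum_i\kappa_iY_i(h_i-h_*)\,dt$, and apply (5.1) with $b_1=b_2=b$.

(b) Let $v=1+\|f\|_1$. Cut $(0,2r]$ into intervals of $\mu$-mass between $v$ and $2v$, using a single interval if the total mass is less than $v$. On each, integration by parts bounds $\int f\,dW_1$ by $\tilde O(v^{1/2})$ times the sum of $\inf|f|$ and the variation of $f$ there. These sums total $\tilde O(1)$. The bound for $W_2$ is immediate.

(c) By (3.1), $\int|Y_i-Y_i^0|h_*\lesssim|b|$ and $\int h_*\lesssim1$. Donsker's theorem gives $\sup_t|\sum_i\kappa_iY_i^0-nE[\kappa Y^0]|\lesssim\sqrt n$.

(d) By integration by parts it suffices to take $f=1_{(0,t]}$. Apply (5.1) to two windows starting at $te^{-C|b|}$. This gives

$$\sum_i\kappa_i\{M_i(0,te^{-b\cdot Z_i}]-M_i(0,t]\}\lesssim1+(n|b|)^{1/2}\lesssim n^{1/3}.$$

Let $V(s)$ be the variation of $w_*$ on $[se^{-C|b|},se^{C|b|}]$. By (5.2),

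$$h_i/h_*-1=-b\cdot(U_i+Z_iw_*)+\tilde O(|b|^2+|b|V).$$

Fubini's theorem gives $\int V\,d\mu\lesssim n|b|$, so the error integrates to $\tilde O(n|b|^2)$. By (c), replacing the sum over $i$ in the main term by its expectation costs $\tilde O(|b|\sigma)$. The interval $(0,s_n]$ is negligible. □

### 5.2. The fitted hazard and its knots

For a union of pieces $G$, put

$$\mathcal E(G)=\int_G\frac{(\hat h-h_*)^2}{\hat h+h_*}\,Y^+dt,\qquad f=\frac{\hat h-h_*}{\hat h+h_*}.$$

Write $\mathcal E=\mathcal E((0,2r])$, and note that $\int_Gf^2d\mu\le\mathcal E(G)$.

**Lemma 5.2.** *We have $\mathcal E\lesssim n^{1/3}$. Moreover, there is $\varepsilon\lesssim|b|$ such that, for every piece $J$,*

$$\mathcal E(J)\lesssim1+|b|^2\mu(J\cap\{|f|\le\varepsilon\}). \tag{5.3}$$

**Proof.** We localize the midpoint device for convex models in [14]. At each event, $f\ge(1-h_*/\hat h)/2$. Hence (2.2) with $\phi=h_*-\hat h$ gives $\int_Gf\,dN\ge\frac12\int_G(\hat h-h_*)Y^+dt$. Subtracting $\int_Gf\,d\mu$ yields

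$$\mathcal E(G)\le2\int_Gf\,dW. \tag{5.4}$$

Now $f=\tanh\{\frac12\log(\hat h/h_*)\}$. Its derivative with respect to $\log\hat h$ is at most $\min(1,n^Ce^{-|\log\hat h|})$, and $\hat h$ is monotone on two intervals. Together with (3.1), this gives $\|f\|_V\lesssim1$. Also $\|f\|_1\lesssim(n\mathcal E)^{1/2}$. By Lemma 5.1(b),

$$\mathcal E\lesssim1+(n\mathcal E)^{1/4}+|b|(n\mathcal E)^{1/2},$$

which proves the first claim.

On a piece, $\hat h$ is affine and $h_*$ is convex. Hence, for $0<u<1$, the set $\{f>u\}$ is an interval and $\{f<-u\}$ is a union of at most two. By Lemma 5.1(a) and Chebyshev's inequality,

$$\int_Jf\,dW_1\lesssim1+\int_0^1\min\{n,\mathcal E(J)/u^2\}^{1/2}du\lesssim1+\mathcal E(J)^{1/2}.$$

Thus (5.4) gives $\mathcal E(J)\le\tilde O(1)+\frac\varepsilon2\int_J|f|\,d\mu$ for some $\varepsilon\lesssim|b|$. Finally, use $\varepsilon|f|\le f^2+\varepsilon^21\{|f|\le\varepsilon\}$. □

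Define $a_n$ by $H_0(a_n)=n^{-3/5}$.

**Lemma 5.3.** *Fix $t_\circ\in(0,\tau)$.*

*(a) $\hat h/h_0\to1$ uniformly on $[a_n/4,t_\circ]$.*

*(b) $\hat h\ge c$ on $(0,r]$, and $\hat h+|\hat h'|\lesssim1$ on $[t_\circ,2r]$.*

*(c) $\|\hat w1_{(a_n/2,r]}\|_V\lesssim1$, and $\int_{a_n}^r|\hat w-w_*|\,d\mu\lesssim n^{5/6}$.*

*(d) $\int_0^{a_n}(1+|\hat w|)(dN+Y^+\hat h\,dt)\lesssim n^{2/5}$.*

**Proof.** (a) Choose $\varrho>1$ with $\varrho t_\circ<\tau$, and let $t\in[a_n/4,t_\circ]$. On $[t/\varrho,t\varrho]$, the density of $\mu$ is at least $cnH_0(t)/t\ge cn^{2/5}/t$. Lemma 5.2 therefore gives

$$\int_{1/\varrho}^{\varrho}f(tx)^2dx\lesssim n^{-1/15}.$$

So the convex functions $\hat h(tx)/h_0(t)$ are close in measure to $h_0(tx)/h_0(t)$. The latter are uniformly bounded and uniformly Lipschitz in $x$. Interpolating and extrapolating between nearby points where the two are close shows that they are close at $x=1$.

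(b) By (a) and convexity, $\hat h'$ is bounded on compact subsets of $(0,\tau)$. The lower bound near zero follows by drawing a tangent at a small fixed point. If $h_0$ increases strictly somewhere, then $\hat h$ increases beyond a fixed point. Otherwise $\tau<\infty$ and $r\le\tau+o(1)$, and we draw a tangent at a fixed point close to $\tau$. This proves $\hat h\ge c$ on $(0,r]$.

It remains to bound from above the slope $\vartheta$ of the last piece $J$. Suppose that $\vartheta$ exceeds a sufficiently large power of $\log n$. Then $J$ starts after $t_\circ$. It contains $[r,2r]$, since its line is a tangent at an event. On $[3r/2,2r]$ we have $\hat h\ge\vartheta r/2\ge3h_*$. The integrand of $\mathcal E$ is at least $\hat h/3$ there, because $Y^+=1$, and so $\mathcal E(J)\ge c\vartheta$.

On the other hand, $(\hat h-h_*)'\ge\vartheta/2$ on $J$. Hence $J\cap\{|f|\le\varepsilon\}$ has length $\lesssim|b|/\vartheta$, and (5.3) gives

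$$\vartheta\lesssim1+n|b|^3/\vartheta .$$

Since $n|b|^3\lesssim1$, we conclude that $\vartheta\lesssim1$.

(c) By (a) and convexity, $\hat w$ is bounded and has bounded variation on each dyadic block in $[a_n/2,t_\circ]$, uniformly over the blocks. On $[t_\circ,r]$ use (b). This proves the first claim.

Let $\psi(x)=\log(\hat h/h_*)(e^x)$, so that $\psi'(x)=(\hat w-w_*)(e^x)$. By (a) and (b), $\psi(x)\lesssim|f(e^x)|$ on the range in question. For $\eta=n^{-1/6}$,

$$|\psi'(x)|\le\eta^{-1}\{|\psi(x)|+|\psi(x-\eta)|\}+\text{(variation of $\psi'$ on $[x-\eta,x]$)}.$$

In the variable $x$, the density of $\mu$ is $\lesssim n$. It is also at most twice its value at $x-\eta$, because $Y^+$ decreases and $w_*\lesssim1$. Integrating gives the bound $\tilde O(\|f\|_1/\eta+n\eta)=\tilde O(n^{5/6})$.

(d) We have $\mu(0,a_n]\lesssim n^{2/5}$, so $N(0,a_n]\lesssim n^{2/5}$ by Lemma 5.1(a). Also

$$\int_0^{a_n}\hat hY^+dt\le3\mu(0,a_n]+3\mathcal E\lesssim n^{2/5}.$$

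On $(0,a_n]$ we have $Y^+\asymp n$ and $\hat h'\le C$. Integration by parts gives $\int_0^{a_n}t|\hat h'|\,dt\le\int_0^{a_n}\hat h\,dt+Ca_n^2$, and hence $\int_0^{a_n}t|\hat h'|Y^+dt\lesssim n^{2/5}$.

On each piece $J\subset(0,a_n]$, Lemma 2.2 gives $\int_J(t|\hat h'|/\hat h)\,dN=\int_Jt|\hat h'|Y^+dt$. On the remaining part of $(0,a_n]$, the function $t|\hat h'|/\hat h$ is bounded. Indeed, for a negative slope it is at most its value at $a_n$, and otherwise $0\le\hat h'\le C$ and $\hat h\ge c$. □

**Lemma 5.4.** *Under (A4) there is $c>0$ such that $\mu(J\setminus K)\lesssim n^{1-c}$ for every piece $J$.*

**Proof.** The mass of $\mu$ outside $[s_n,\tau_n]$ is $\lesssim1+n|b|\lesssim n^{2/3}$. Let $J'$ be a component of $(J\setminus K)\cap[s_n,\tau_n]$, of mass $nv$, and split it into two parts of equal mass.

On the left part $Y^+\gtrsim nv$, because $Y^+$ decreases and $\int h_*\lesssim1$. By (3.1), that part contains an interval $[s,s+2l]$ with $v^{1/\alpha}\lesssim l\le1$. On $[s+l,s+2l]$ we have $h_*\lesssim1/l$. Apply (A4) to triples of points at spacing $l/3$. Since $\hat h$ is affine, $|\hat h-h_*|\gtrsim l^q$ on a subset of measure $l/3$.

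Hence $nv\,l^{2q+2}\lesssim\mathcal E\lesssim n^{1/3}$, which gives $v\lesssim n^{-c}$. □

### 5.3. Expansion of the score

Write $\bar\xi=\bar U+\bar Z\hat w$, where $\bar U$ and $\bar Z$ are the $Y_i$-weighted averages, held constant after $r$. Between times $s<t\le r$, these averages change by at most $C\log\{\sum_iY_i(s)/\sum_iY_i(t)\}$. Their total variation is therefore $O(\log n)$, and it is $O(1)$ on compact subsets of $(0,\tau)$. The same argument applies to $m_U$ and $m_Z$ on $(0,\tau_n]$.

**Proposition 5.5.** *We have*

$$Q_n(\theta)=S_n-nI_0b+\tilde O(n^{5/12}+n^{5/6}|b|),\qquad\Sigma_n(\theta)=nI_0+\tilde O(n^{5/6}).$$

**Proof.** By Lemma 5.3(d), events in $(0,a_n]$ contribute $\tilde O(n^{2/5})$ to $Q_n$ and $\tilde O(n^{4/5})$ to $\Sigma_n$. Since $\sum_iY_i(\hat\xi_i-\bar\xi)=0$, the rest of $Q_n$ equals

$$\sum_i\int_{a_n}^r(\hat\xi_i-\bar\xi)(dN_i-Y_ih_*\,dt).$$

This is a finite sum of terms $\int\phi\,dW^\kappa$, where $\phi$ is $1_{(a_n,r]}$ times one of $1$, $\hat w$, or a coordinate of $\bar U$ or $\bar Z\hat w$. Let $\phi_0$ be the corresponding function built from $w_0$, $m_U$ and $m_Z$ on $(a_n,\tau_n]$. Then $\|\phi\|_V+\|\phi_0\|_V\lesssim1$.

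We have $(\bar U-m_U)\sum_iY_i=\sum_iY_i(U_i-m_U)$ and $E[Y^0(U-m_U)]=0$. So Lemma 5.1(c) gives $\int_0^{\tau_n}|\bar U-m_U|\,d\mu\lesssim\sigma$, and likewise for $\bar Z$. Together with Lemma 5.3(c), this shows that $\|\phi-\phi_0\|_1\lesssim n^{5/6}$.

By Lemma 5.1(b), replacing $\phi$ by $\phi_0$ costs $\tilde O(n^{5/12}+n^{5/6}|b|)$. Lemma 5.1(d) then yields $S_n-nI_0b$, with the integrals restricted to $(a_n,\tau_n]$. The restriction changes $S_n$ and $nI_0$ by $\tilde O(n^{2/5})$. On the right end this follows from the Cauchy–Schwarz inequality and $P(R>\tau_n)\le n^{-2}$.

The rest of $\Sigma_n$ is a finite sum of terms $\int\phi\,dW^\kappa+\int\phi\sum_i\kappa_iY_ih_*\,dt$, where $\phi$ is now a product of two of the above functions. The first term is $\tilde O(\sigma)$. In the second, replace $\phi$ by $\phi_0$ and use Lemma 5.1(c). □

**Proof of Theorem 1.3.** We may assume that $S_n\lesssim\sqrt n$ on $\Omega_n$. By Proposition 5.5, one step sends $b$ to

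$$(nI_0)^{-1}S_n+\tilde O(n^{-7/12}+n^{-1/6}|b|).$$

By Theorem 3.1 we start from $|b|\lesssim n^{-1/3}$. The first step gives $|b|\lesssim n^{-1/2}$, and the second gives (1.3) with remainder $\tilde O(n^{-1/12})$. The claim about $\Sigma_n$ is contained in Proposition 5.5. □

We return to the likelihood. Since no event is a knot, the sum in (1.2) is differentiable in $\theta$ at $h=\hat h_\theta$. Its gradient is

$$\dot\ell(\theta)=\sum_i\int\hat\xi_i\,(dN_i-Y_i\hat h\,dt).$$

Put $k_n=\bar U\hat h+\bar Z(\hat h+t\hat h')$. Lemma 5.3 gives $\int_0^{2r}|k_n|\,dt\lesssim1$, and therefore

$$\dot\ell(\theta)=Q_n(\theta)+\int_0^{2r}k_n\,d\rho+\tilde O(1). \tag{5.5}$$

By Lemma 5.3(b), the directional derivatives of the last term in (1.2) are also $\tilde O(1)$. Hence, for unit vectors $v$,

$$\liminf_{\varepsilon\downarrow0}\frac{L_n(\theta+\varepsilon v)-L_n(\theta)}{\varepsilon}\ge v\cdot\dot\ell(\theta)-\tilde O(1). \tag{5.6}$$

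**Proposition 5.6.** *Under (A4), the pieces disjoint from $K$ contribute $o(\sigma)$ to the integral in (5.5), uniformly in $\theta$.*

**Proof.** On such a piece $J$, let $\bar U_J,\bar Z_J$ be the values of $\bar U,\bar Z$ at an interior point, and let $V_J$ be their variation on $J$. Then $\sum_JV_J\lesssim1$. The function $\bar U_J\hat h+\bar Z_J(\hat h+t\hat h')$ is affine on $J$, so by Lemma 2.2 we may subtract it from $k_n$.

Let $\zeta=\bar U-\bar U_J+(\bar Z-\bar Z_J)\hat w$ on these pieces, and $\zeta=0$ elsewhere. By Lemma 5.3, the contribution in question is

$$\int_{a_n}^r\zeta\,dW+\int_{a_n}^r\zeta(h_*-\hat h)Y^+dt+\tilde O(n^{2/5}).$$

On $(a_n,r]$ we have $\|\zeta\|_V\lesssim1$, and Lemma 5.4 gives $\|\zeta\|_1\lesssim\sum_JV_J\mu(J)\lesssim n^{1-c}$. So the first integral is $o(\sigma)$ by Lemma 5.1(b).

On the same range $\hat h\lesssim h_*$. By the Cauchy–Schwarz inequality and (5.3), the second integral is

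$$\lesssim\sum_JV_J\{\mathcal E(J)\mu(J)\}^{1/2}\lesssim n^{(1-c)/2}+|b|n^{1-c},$$

which is also $o(\sigma)$. □

## 6. Limit distribution theory

We now assume (A4) and examine the pieces that meet $K$. Two deterministic lemmas come first. The first will give uniqueness, continuity and monotonicity of the limit at once.

**Lemma 6.1.** *Let $D_1,D_2$ be gap functions for $x_1,x_2$, with associated convex functions $g_1,g_2$. Suppose that $dx_1-dx_2=-\delta\,d\nu$ with $\delta$ bounded. Then, on each $F\in\mathcal F$, the function $e=g_1-g_2+\delta$ is square integrable and*

$$\int_Fe^2\,d\nu\le\int_F\delta e\,d\nu. \tag{6.1}$$

**Proof.** Put $G=D_1-D_2$ and $g=g_1-g_2$, and let $d(t)$ be the distance from $t$ to the boundary of $F=(a,a')$. Then $dG'=e\,d\nu$, and $G$ and $G'$ vanish at $a$ and $a'$. By Definition 1.1,

$$G\,dg'=-D_1\,dg_2'-D_2\,dg_1'\le0 .$$

Let $\gamma<1/2$. We have $\int_Ig_j\,d\nu=O(|I|^\gamma)$ for intervals $I\subset F$, and the density of $\nu$ is bounded above and below. Convexity then gives $g_j=O(d^{\gamma-1})$ and $g_j'=O(d^{\gamma-2})$. Also $G'=O(d^\gamma)$ and $G=O(d^{\gamma+1})$.

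For $0<\varepsilon\le1/2$ let $\chi=\{(t-a)(a'-t)/(a'-a)^2\}^\varepsilon$, and write $\|\cdot\|$ for the norm of $L_2(\chi\,d\nu)$. Choose $\gamma>(1-\varepsilon)/2$. Then $\|g\|<\infty$, and no boundary terms arise when $\int\chi G\,dg'\le0$ is integrated by parts twice. Thus

$$\int\chi ge\,d\nu\le-\int(2\chi'G'+\chi''G)g\,dt .$$

We have $|\chi'|\le C\varepsilon\chi/d$ and $|\chi''|\le C\varepsilon\chi/d^2$. Hardy's inequality states that, for $\beta<1$,

$$\int_0^lt^{\beta-2}\Big(\int_0^t\phi\Big)^2dt\le\frac4{(1-\beta)^2}\int_0^lt^\beta\phi^2\,dt .$$

Apply it from each end of $F$, with $\beta=\varepsilon$ and $\beta=\varepsilon-2$. This gives $\|G'/d\|+\|G/d^2\|\le C\|e\|$, with $C$ independent of $\varepsilon$. Since $g=e-\delta$, we obtain

$$\|e\|^2\le\int\chi\delta e\,d\nu+C\varepsilon(\|e\|+\|\delta\|)\|e\| .$$

So $\|e\|\le2\|\delta\|$ for small $\varepsilon$. As $\varepsilon\downarrow0$ we have $\chi\uparrow1$, and (6.1) follows. □

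Taking $\delta=0$ shows that gap functions are unique. In general, integrating by parts on each $F$ gives

$$\int_K(D_1'-D_2')\,dk=-\sum_{F\in\mathcal F}\int_Fke\,d\nu. \tag{6.2}$$

The second lemma is a local form of Marshall's lemma for convex estimators [4].

**Lemma 6.2.** *Let $J=[a,a']$, let $\nu_1$ have a density between $1/C_1$ and $C_1$ on $J$, and let $g$ be convex. Let $x$ be a signed measure with $|x(I)|\le\omega(|I|)$ for all intervals $I$, where $\omega$ is concave and non-decreasing. Suppose that $\int_J\phi\,(dx+g\,d\nu_1)\le0$ for all Lipschitz convex $\phi$. Then $\int_I|g|\,dt\le C\omega(|I|)$ for all intervals $I\subset J$, with $C$ depending only on $C_1$.*

**Proof.** Suppose that $g$ is non-negative and non-decreasing on $[s,a']$. Take $\phi=(t-s)_+$ and use Chebyshev's rearrangement inequality. This gives

$$\frac{a'-s}{2C_1}\int_s^{a'}g\,dt\le\int_s^{a'}(t-s)g\,d\nu_1\le(a'-s)\,\omega(a'-s).$$

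Together with monotonicity and the mirror-image argument, this yields $\int_Ig_+\le4C_1\omega(|I|)$ for all $I$. Taking $\phi=\pm1$ then gives $\int_J|g|\le C\omega(|J|)$.

For any $s,t\in J$, convexity gives $-g(s)\le|g(t)|+2|g((s+t)/2)|$. Averaging over $t$ yields $\sup g_-\le C\omega(|J|)/|J|$. Finally, $|I|\,\omega(|J|)/|J|\le\omega(|I|)$ by concavity. □

*The driving process.*

Let $K'\subset(0,\tau)$ be a compact interval with $K$ in its interior. By Donsker's theorem, $n^{-1/2}S_n$ and the process $n^{-1/2}\sum_i\int_{t_1}^tdM_i/h_0$, $t\in K'$, converge jointly to $(S,\mathbb B)$. The two limits are independent because $E[(\xi-m)Y^0]=0$.

By the almost sure representation theorem [15, Theorem 1.10.4 and Addendum 1.10.5], we may assume that this convergence is almost sure and uniform in $t$, and that $\Omega_n$ occurs eventually. Fix such an outcome, with $\mathbb B$ Hölder continuous of every order below $1/2$. Subsequences may depend on this outcome.

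**Proposition 6.3.** *Let $\theta_n=\theta_0+b_n$ with $|b_n|\le\delta_n$, and put $\sigma_n=\sqrt n+n|b_n|$. Suppose that $\sqrt n/\sigma_n\to\lambda$ and $nb_n/\sigma_n\to v$, possibly along a subsequence. Then $x=\lambda\mathbb B-\int_{t_1}^{\cdot}v\cdot k\,d\nu$ has a gap function $D$, and*

$$\dot\ell(\theta_n)/\sigma_n\to\lambda S-I_0v+\int_KD'\,dk .$$

**Proof.** Define

$$x_n(t)=\frac1{\sigma_n}\int_{t_1}^t\frac{dW}{\hat h},\qquad D_n(t)=-\frac1{\sigma_n}\int_0^t(t-s)\,d\rho(s),$$

$$g_n=\frac{n(\hat h-h_0)}{\sigma_n},\qquad d\nu_n=\frac{Y^+}{n\hat h}\,dt .$$

On $K'$ we then have $d(x_n+D_n')=g_n\,d\nu_n$. By Lemma 2.2, $D_n\ge0$ there, and $D_n=D_n'=0$ at the knots.

By Lemma 5.3(a) and convexity, $\|1/\hat h-1/h_0\|_V\to0$ on $K'$. Lemma 5.1(d) therefore shows that $x_n\to x$ uniformly on $K'$. The densities of $\nu_n$ are bounded above and below, and they converge to that of $\nu$ in $L_1(K')$.

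*Compactness.* By Lemma 5.4, the union $K_n$ of the pieces that meet $K$ shrinks to $K$. On each of these pieces, $-g_n$ is convex. For any $\gamma<1/2$, Lemma 6.2 applies with $\omega(l)=C_\gamma l^\gamma+o(1)$. So $D_n'$ has modulus of continuity $C\omega$ on each piece. Since it vanishes at the knots, it has such a modulus on all of $K_n$. Along a subsequence, $(D_n,D_n')$ therefore converges uniformly on $K$ to some $(D,D')$, with $D\ge0$ and $D'\in\mathcal C$.

*Identification.* A point of $K$ outside the intervals of $\mathcal F$ is a limit of knots. Otherwise $h_0$, being the limit of $\hat h$, would be affine near that point. Hence $D=D'=0$ there.

On $F\in\mathcal F$, the functions $g_n$ are convex, and their $\nu_n$-integrals over subintervals are bounded. So they are bounded in $L_1(F)$. Along a further subsequence they converge locally uniformly to a convex $g$, and $d(x+D')=g\,d\nu$. Near a point where $D>0$ there are eventually no knots, so $g$ is affine there. Thus $D$ is a gap function for $x$. By uniqueness, no further subsequence was needed.

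*The score.* On $K'$, the functions $k_n$ have uniformly bounded variation and converge to $k$ in $L_1$. Moreover, $D_n'1_{K_n}$ converges uniformly to the continuous function $D'1_K$. Approximating the latter by smooth functions and integrating by parts gives

$$\frac1{\sigma_n}\int_{K_n}k_n\,d\rho=-\int_{K_n}k_n\,dD_n'\to\int_KD'\,dk .$$

Now combine (5.5) with Propositions 5.5 and 5.6. □

**Proof of Theorem 1.2.** (i) Apply Proposition 6.3 with $b_n=u_n/\sqrt n$ and $u_n\to u$. Since gap functions scale with $x$, this shows that $D_u$ exists and that

$$n^{-1/2}\dot\ell(\theta_0+u/\sqrt n)\to\mathbb S(u)\quad\text{uniformly on compact sets.} \tag{6.3}$$

Use (6.1) and (6.2) with $\delta=(u_1-u_2)\cdot k$. They show that $\Psi$ is Lipschitz, and that

$$(u_1-u_2)\cdot\{\Psi(u_1)-\Psi(u_2)\}\le-\sum_F\int_Fe^2\,d\nu\le0. \tag{6.4}$$

As $I_0$ is positive definite, $\mathbb S$ has at most one zero.

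By Theorem 3.1, $|\hat\theta_n-\theta_0|\le\delta_n$. By (5.6), $\dot\ell(\hat\theta_n)\lesssim1$. Suppose that $\sqrt n|\hat\theta_n-\theta_0|\to\infty$ along a subsequence. Along a further subsequence, Proposition 6.3 applies with $\lambda=0$ and $|v|=1$, and gives

$$0=-v\cdot I_0v+v\cdot\int_KD'\,dk .$$

The zero function is the gap function for $x=0$. Comparing $D$ with it in (6.1) and (6.2) shows that the last term is non-positive, a contradiction.

So $\sqrt n(\hat\theta_n-\theta_0)$ is bounded. By (6.3), each of its limit points is a zero of $\mathbb S$. Hence $\hat u$ exists and is the limit.

A continuous function whose lower right derivative is everywhere at least a continuous function $\psi$ has increments at least $\int\psi$. Apply this to $L_n$ in both directions along a segment, using (5.6) and (6.3). We obtain, uniformly on compact sets,

$$L_n(\theta_0+u/\sqrt n)-L_n(\theta_0)\to\int_0^1u\cdot\mathbb S(su)\,ds. \tag{6.5}$$

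This completes the proof of (i).

(ii) We have $D_u'=0$ outside the intervals of $\mathcal F$, and $\int_FD_u'\,dt=0$ on each of them. So (1.4) implies $\Psi\equiv0$, and hence $\hat u=I_0^{-1}S$. This is (1.3).

Conversely, (1.3) implies that $\Psi(I_0^{-1}S)=0$ almost surely. The function $\Psi$ is continuous and depends only on $\mathbb B$, while $S$ is independent of $\mathbb B$ and has a positive density. Hence $\Psi\equiv0$ almost surely.

By (6.4), $e=0$ on every $F$ for every pair $u_1,u_2$. Writing $g_u$ for the convex function associated with $D_u$, we get $g_u=g_0-u\cdot k$ on $F$. Replace $u$ by $su$, divide by $s$, and let $s\to\infty$. Then $-u\cdot k$ is convex on $F$ for every $u$, so $k$ is affine on $F$.

(iii) Theorem 3.1 also applies to a maximizer over $\Theta\cap A$. At that point, (5.6) bounds the components of $\dot\ell$ parallel to $A$. The argument in (i), with $v$ parallel to $A$, shows that this maximizer is within $O(n^{-1/2})$ of $\theta_0$.

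Under (1.4), the limit in (6.5) is $u\cdot S-u\cdot I_0u/2$. Twice the difference between its maxima over $\mathbb R^p$ and over $A-\theta_0$ has the $\chi^2_d$ distribution. □
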